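\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\nt}{\noindent}
\newcommand{\cO}{{\cal O}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\Gr}{{\rm Gr}}

\begin{center}
{\bf Quantum Schubert Calculus in Higher Genus: The Exact Range}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\nt {\bf 1. Introduction:}
Bertram's quantum Giambelli and Pieri formulas \cite{Be1} count the maps from
${\bf P}^1$ to a Grassmannian which send given points into given Schubert
varieties. They hold in every degree and for any distinct points. They have
since been extended to isotropic Grassmannians, to equivariant cohomology and
to $K$-theory (see for example \cite{BKT,Mi,BM1,NNS}). These extensions
concern curves of genus zero.

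\medskip

When ${\bf P}^1$ is replaced by a curve of genus $g$, the same formulas still
compute a Gromov--Witten invariant, but this invariant need not be the number
of maps. In this paper we find the exact range of degrees in which the calculus
is enumerative. The answer is the same for all curves of genus $g$, and we
obtain it for every homogeneous space $G/P$ with $P$ a maximal parabolic
subgroup. For Grassmannians we also compute the correction in the largest
degree where the calculus fails.

\bigskip

We first recall the formulas in genus zero. All varieties are over ${\bf C}$.

\begin{tabbing}
Let: \= $0=V_0\subset V_1\subset\dots\subset V_n=V$ be a full flag in a vector space,\\
\> $\Gr(k,n)$ be the Grassmannian of $k$-planes in $V$, and $m:=n-k$,\\
\> $\lambda$ be a partition with $m\ge\lambda_1\ge\dots\ge\lambda_k\ge0$,\\
\> $W_\lambda:=\{x \mid \dim(x\cap V_{m+i-\lambda_i})\ge i \mbox{ for all } i\}$,
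with class $\sigma_\lambda$.
\end{tabbing}

\nt The main theorem of \cite{Be1} says that in the small quantum cohomology ring
$$\sigma_\lambda=\Delta_\lambda(\sigma_*):=\det(\sigma_{\lambda_i+j-i})
\quad\mbox{and}\quad
\sigma_j*\sigma_\lambda=\sum_\mu\sigma_\mu+q\sum_\nu\sigma_\nu ,$$
where $|\mu|=|\lambda|+j=|\nu|+n$ and
$$m\ge\mu_1\ge\lambda_1\ge\dots\ge\mu_k\ge\lambda_k,\qquad
\lambda_1-1\ge\nu_1\ge\dots\ge\lambda_k-1\ge\nu_k\ge0 .$$

We will work in the following more general setting.

\begin{tabbing}
Let: \= $X=G/P$, with $G$ simple and $P$ the maximal parabolic of a simple root $\alpha$,\\
\> $\omega$ be the fundamental weight of $\alpha$, and $\theta$ the highest root,\\
\> $D:=\dim X$, \ $c:=$ the Fano index of $X$, \ $a:=\langle\omega,\theta^\vee\rangle$,\\
\> $C$ be a smooth connected projective curve of genus $g\ge1$,\\
\> $\cM_d$ be the scheme of maps $C\to X$ of degree $d$,\\
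\> $v_d:=cd-(g-1)D$ be its expected dimension.
\end{tabbing}

\nt For $\Gr(k,n)$ we have $D=km$, $c=n$ and $a=1$. Also $a=1$ for symplectic
Grassmannians, quadrics and spinor varieties, while $a=2$ for the remaining
orthogonal Grassmannians.

\medskip

A {\it Schubert problem} of degree $d$ consists of distinct points
$p_1,\dots,p_N\in C$ and Schubert varieties $W_1,\dots,W_N\subset X$ whose
codimensions add up to $v_d$. We allow $W_i=X$, assume $N\ge1$, and always
replace the $W_i$ by general translates. A {\it solution} is a stable map of
degree $d$ whose domain stabilizes to $(C,p_1,\dots,p_N)$ and which sends the
$i$-th marked point into $W_i$. Its domain is thus $C$, possibly with trees of
rational curves attached. By the splitting rules for Gromov--Witten invariants
(\cite{RT,Beh}; see also \cite{BP}), the virtual number of solutions is
$$(*)\qquad GW_d(W_1,\dots,W_N)=\mbox{coefficient of $q^d[{\rm pt}]$ in }
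[W_1]*\dots*[W_N]*E^{\,g},$$
where $E$ is the sum of the products $\sigma*\sigma^\vee$ of each Schubert
class with its dual.

\medskip

\nt {\bf Definition:} A Schubert problem is {\it enumerative} if it has
finitely many solutions and none of them has a tree.

\medskip

In that case $(*)$ is the number of maps $f:C\to X$ with $f(p_i)\in W_i$,
counted with multiplicity. Enumerativity for sufficiently large $d$ goes back,
for Grassmannians, to Bertram \cite{Be2} and
Bertram--Daskalopoulos--Wentworth \cite{BDW}; see also the dimension estimates
of Popa and Roth \cite{PR}. For point conditions on $G/P$ in large degree it
is due to Lian and Pandharipande \cite{LP}. Exact results are known for
projective spaces, by Cela--Pandharipande--Schmitt \cite{CPS}, Farkas--Lian
\cite{FL} and Lian \cite{Li}. To our knowledge the exact range was not known
for any other $X$. We will prove:

\bigskip

\nt {\bf Main Theorem:} Let $C$ be any curve of genus $g\ge1$, and let $d\ge1$
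with $v_d\ge0$. All Schubert problems of degree $d$ on $X$ are enumerative if
and only if
$$d>a\,g\,\dim X .$$
In this range every solution has multiplicity one.

\bigskip

For $g=0$ the inequality reads $d>0$, so the theorem continues the moving lemma
of \cite{Be1}. On a Grassmannian one can also take the size of the conditions
into account. The {\it hook length} of $\lambda$ is the number of boxes in the
union of its first row and first column. For the rest of the introduction let
$X=\Gr(k,n)$ with $2\le k\le m$. Up to duality this omits only the projective
spaces.

\bigskip

\nt {\bf Hook Theorem:} Let $1\le\ell\le n-1$, $d\ge1$ and $v_d\ge0$. All
Schubert problems of degree $d$ whose partitions have hook length at most
$\ell$ are enumerative if and only if
$$d\ge mg+k-1\quad\mbox{and}\quad (n-\ell)\,d>kmg .$$
If moreover $d\ge mg+k$, every solution has multiplicity one.

\bigskip

Write $\langle W_1,\dots,W_N\rangle_d$ for the actual number of maps
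$f\in\cM_d$ with $f(p_i)\in W_i$. We extend this symbol linearly to polynomials
in Schubert varieties, giving each factor of a monomial its own point. In the
next two formulas the dots stand for arbitrary further conditions.

\medskip

\nt {\bf Giambelli in Genus $g$:} If $d>kmg$, then
$$\langle W_\lambda,\dots\rangle_d=\langle\Delta_\lambda(W_*),\dots\rangle_d .$$

\nt {\bf Pieri in Genus $g$:} If $d>kmg+1$, then with $\mu$ and $\nu$ as above,
$$\langle W_j,W_\lambda,\dots\rangle_d=\sum_\mu\langle W_\mu,\dots\rangle_d
+\sum_\nu\langle W_\nu,\dots\rangle_{d-1}.$$

Neither bound can be lowered, on any curve. This follows from an exact count in
degree $kmg$. Call $\lambda$ {\it full} if its hook length is $n-1$, and let
$\bar\lambda$ be $\lambda$ with its first row and column deleted.

\medskip

\nt {\bf Correction Formula:} If $d=kmg$ and the points $p_i$ are general, then
$$\langle W_{\lambda^1},\dots,W_{\lambda^N}\rangle_d
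=GW_d(W_{\lambda^1},\dots,W_{\lambda^N})
-\sum_I\int_X\ \prod_{i\in I}\sigma_{\bar\lambda^i}\prod_{i\notin I}\sigma_{\lambda^i}.$$
Here $I$ runs over the sets of $d$ indices $i$ for which $\lambda^i$ is full,
and the products are classical.

\bigskip

In \S2 we reduce the Main Theorem to a bound on the dimension of the obstructed
components of $\cM_d$. This bound is proved in \S3. The results on
Grassmannians follow in \S4, and in \S5 we apply them to the formula of Vafa
and Intriligator.

\bigskip

\nt {\bf Final Remarks:} The theorems decide when all problems of a given kind
are enumerative. An individual problem may be enumerative in lower degree. We
do not compute the corrections below degree $kmg$, and we do not treat flag
varieties of higher Picard number.

Several ingredients are borrowed. The comparison of rational trees with
obstructions is the strategy of \cite{LP}. Lemma 2.2 belongs to the theory of
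curve neighborhoods \cite{FW,BM2}. Obstructions were viewed as nilpotent Higgs
fields by Laumon \cite{La}, and maps to $G/P$ were described by their poles in
\cite{BHMM}. The proof of Theorem 3.1(iii) is modelled on that of Martens'
theorem \cite[IV.5]{ACGH}. Corrections coming from constant maps appear in the
work of Ionel \cite{Io}.

\bigskip\bigskip

\nt {\bf 2. Intersections on the Space of Stable Maps:}
In this section we show that a solution with trees forces a space of maps of
lower degree to have excess dimension.

\medskip

\nt {\bf Definition 2.1:} Let $M$ be an irreducible component of $\cM_d$, with
its reduced structure. Its {\it excess} is $e(M):=\dim M-v_d$. We call $M$
{\it obstructed} if $H^1(C,f^*T_X)\ne0$ for all $f\in M$.

\medskip

By deformation theory, $0\le e(M)\le h^1(f^*T_X)$ for every $f\in M$. An
unobstructed component has excess zero, and $\cM_d$ is smooth at its general
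point. Every component is stable under $G$.

\medskip

For a closed set $Z\subset X$, let $\Gamma_b(Z)$ be the set of points joined to
$Z$ by a stable map of genus zero and degree $b$, and let $\Gamma_0(Z)=Z$. This
set is closed, and its formation commutes with translation. If $x_0$ is the
point fixed by $P$, then $\dim\Gamma_b(Z)\le\dim Z+\dim\Gamma_b(x_0)$.

\bigskip

\nt {\bf Lemma 2.2:} (i) For all $b$ we have $\dim\Gamma_b(x_0)\le cb-b/a$.

\smallskip

\nt (ii) If $1\le b\le a$, there is a Schubert variety $W^{(b)}$ of codimension
$cb-1$ with $\Gamma_b(W^{(b)})=X$.

\medskip

{\bf Proof:} For a root $\gamma$ put
$\deg\gamma=\langle\omega,\gamma^\vee\rangle$. Let $R_X$ be the set of roots of
positive degree; their sum is $c\,\omega$. For $\gamma\in R_X$ there is a
torus-stable rational curve of degree $\deg\gamma$ joining $x_0$ to
$s_\gamma x_0$. Every irreducible torus-stable curve is a Weyl translate of one
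of these \cite{FW}.

Let $\delta(x,y)$ be the dimension of the orbit of $y$ under the stabilizer of
$x$. Then $\delta(x,z)\le\delta(x,y)+\delta(y,z)$, and
$\delta(x_0,s_\gamma x_0)$ is the size of the set
$R(\gamma)=\{\eta\in R_X\mid s_\gamma\eta\notin R_X\}$. In the sum
$c\deg\gamma=\sum_{\eta\in R_X}\langle\eta,\gamma^\vee\rangle$, the terms
outside $R(\gamma)$ cancel under $s_\gamma$. Hence
$$c\deg\gamma-\delta(x_0,s_\gamma x_0)
=\sum_{\eta\in R(\gamma)}\big(\langle\eta,\gamma^\vee\rangle-1\big).$$
All terms on the right are nonnegative, and $\eta=\gamma$ contributes $1$. If
$\gamma$ is long, the sum equals $1$ and $\deg\gamma\le a$. (In the simply
laced case all roots count as long.)

Suppose that $\deg\gamma>a$. Then $\gamma$ is short, and we can choose a long
root $\eta$ with $\langle\eta,\gamma^\vee\rangle\ge2$. The long root
$\eta'=-s_\gamma\eta$ satisfies $\eta^\vee+\eta'^\vee=\gamma^\vee$. Both $\eta$
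and $\eta'$ have degree at most $a$. So both have positive degree,
$\eta\in R(\gamma)$, and $\deg\gamma\le2a$. The sum is then at least $2$. In
all cases, therefore,
$$\delta(x_0,s_\gamma x_0)\le(c-1/a)\deg\gamma .$$

Now $\Gamma_b(x_0)$ is a finite union of $P$-orbits of torus-fixed points $y$.
By Borel's fixed point theorem, each such $y$ is joined to $x_0$ by a chain of
torus-stable curves of total degree at most $b$. The triangle inequality for
$\delta$ gives (i).

Starting from $\theta$ and lowering by simple reflections, we reach a simple
root through long roots. Each step subtracts one simple coroot from the coroot.
So for $1\le b\le a$ there is a long root $\gamma$ of degree $b$. The closure
of $Ps_\gamma x_0$ is a Schubert variety of dimension $cb-1$ contained in
$\Gamma_b(x_0)$. The dual Schubert variety $W^{(b)}$ meets every translate of
it, which gives (ii).

\bigskip

\nt {\bf Moving Lemma 2.3:} Consider a Schubert problem of degree $d$.

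\smallskip

\nt (i) Suppose it has a solution whose trees have total degree $b$. Let $b_i$
be the degree of the tree attached at $p_i$, or $0$ if there is none. Then
$\cM_{d-b}$ has a component $M$ with
$$e(M)\ \ge\ cb-\sum_i\big(\dim\Gamma_{b_i}(W_i)-\dim W_i\big)\ \ge\ b/a .$$

\nt (ii) If all components of $\cM_d$ have excess zero, there are finitely many
solutions without trees. If all components are unobstructed, these solutions
have multiplicity one.

\medskip

{\bf Proof:} The restriction $f$ of the solution to $C$ has degree $d-b$ and
satisfies $f(p_i)\in\Gamma_{b_i}(W_i)$. There are only finitely many
possibilities for $b$, for the $b_i$ and for a component $M$ containing $f$.
Apply Kleiman's theorem \cite{Kl} to the evaluation map $M\to X^N$ and the
group $G^N$. It shows that $\dim M$ is at least the sum of the codimensions of
the $\Gamma_{b_i}(W_i)$. Since $v_d=v_{d-b}+cb$, this is the first inequality.
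The second follows from Lemma 2.2(i) and $\sum b_i\le b$.

Part (ii) is Kleiman's theorem for $\cM_d$. In the unobstructed case the
singular locus of $\cM_d$ has dimension less than $v_d$, so it contains no
solution, and on the smooth locus the intersection is transverse.

\bigskip

The remaining input is Theorem 3.1 below. Its parts (i) and (ii) together say
that every obstructed component $M$ of $\cM_d$, for any $d\ge0$, satisfies
$$(\dagger)\qquad e(M)\le gD-d/a .$$

{\bf Proof of the Main Theorem:} Let $d>agD$. By $(\dagger)$, no component of
$\cM_d$ is obstructed. So the solutions without trees are finite in number and
of multiplicity one. A tree carries at most one marked point, so by stability
it has positive degree. If a solution had trees of total degree $b>0$, the
Moving Lemma would give a component of $\cM_{d-b}$ of excess at least $b/a$.
This component is obstructed, and $(\dagger)$ gives
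$$b/a\le gD-(d-b)/a,$$
contrary to $d>agD$.

Now let $1\le d\le agD$. Write $d=b_1+\dots+b_t$ with $1\le b_i\le a$ and
$t\le gD$. Impose the conditions $W^{(b_1)},\dots,W^{(b_t)}$ and one point
condition $\{x\}$. Map $C$ to $x$, and for $i\le t$ attach at $p_i$ a tree of
degree $b_i$ joining $x$ to $W^{(b_i)}$. This stable map satisfies all the
conditions. Their total codimension is $cd-t+D\ge v_d$. Every proper Schubert
variety is a divisor in another one, so we may enlarge the conditions until the
total is $v_d$. The resulting problem is not enumerative, for any choice of
the points.

\bigskip\bigskip

\nt {\bf 3. The Obstructed Components of the Space of Maps:}
The constant maps form a component of excess $gD$. The following theorem says
that the excess of an obstructed component must drop as the degree grows.

\bigskip

\nt {\bf Theorem 3.1 (Excess Theorem):} Let $M$ be an obstructed component of
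$\cM_d$. Then:

\medskip

(i) $e(M)\le gD-d/2$.

\medskip

(ii) If $a=1$, then $e(M)\le gD-d$.

\medskip

(iii) If $X=\Gr(k,n)$ with $k\le m$, there is an integer $1\le r\le k$ with
$$e(M)\le r\,(mg+k-r-d).$$

We need two lemmas. The first is a form of Clifford's theorem.

\bigskip

\nt {\bf Lemma 3.2:} Let $F$ be a bundle of rank $r$ on $C$, and let $K$ be the
canonical bundle. Let $A\subset H^0(F)$ and $A'\subset H^0(K\otimes F^*)$ be
subspaces which generate these bundles generically. Then:

\smallskip

(i) $\dim A+\dim A'\le r(g+1)$.

\smallskip

(ii) The image of $A\otimes A'\to H^0(K\otimes{\rm End}\,F)$ has dimension at
least $r(\dim A+\dim A'-r)$.

\medskip

{\bf Proof:} Work at a general point of $C$, with a local coordinate $z$ and a
local frame of $F$. Let $A_j\subset{\bf C}^r$ be the space of
$z^j$-coefficients of those sections in $A$ which vanish to order at least $j$,
and define $A'_j$ likewise. Then $\dim A=\sum\dim A_j$, and $A_0$, $A'_0$ have
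dimension $r$. No nonzero holomorphic form vanishes to order $g$ or more at our
point. So $A_i$ and $A'_j$ are orthogonal when $i+j\ge g$. In particular
$A_j=A'_j=0$ for $j\ge g$. Summing $\dim A_j+\dim A'_{g-j}\le r$ over
$0\le j\le g$ gives (i).

For (ii), assign to a nonzero section the pair $(j,i)$, where $j$ is its order
of vanishing and $i$ is the first nonzero coordinate of its leading
coefficient. Let $J_i$ be the set of $j$ such that $(j,i)$ occurs for $A$, and
define $J'_i$ likewise. These sets are nonempty, with $\sum|J_i|=\dim A$ and
$\sum|J'_i|=\dim A'$. Leading terms multiply. Hence the image has dimension at
least
$$\sum_{i,i'}|J_i+J'_{i'}|\ \ge\ \sum_{i,i'}\big(|J_i|+|J'_{i'}|-1\big)
=r(\dim A+\dim A'-r).$$

\nt {\bf Lemma 3.3:} Let $M_0\subset\cM_d$ be irreducible and locally closed.
Suppose that for general $x\in C$ the set $\{f(x)\mid f\in M_0\}$ has dimension
at most $y$, where $y<D$. Then
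$$\dim M_0\le(c-1)d+y .$$

{\bf Proof:} Let $B\subset P$ be the Borel subgroup. We first treat the maps
which send the generic point of $C$ into a fixed Schubert cell $Bwx_0$ of
dimension $l<D$. Take $w$ minimal in its coset, with a reduced word
$w=s_1\cdots s_l$. Let $\alpha_j$ be the simple root of $s_j$, and put
$\beta_j=s_l\cdots s_{j+1}(\alpha_j)$. The $\beta_j$ are the positive roots
made negative by $w$, and they lie in $R_X$.

Let $\tilde X$ be the Bott--Samelson resolution of the closure of the cell,
with boundary divisors $\partial_1,\dots,\partial_l$. Let $H$ be the pull-back
of the ample generator of ${\rm Pic}\,X$. Then (\cite{De}, \cite[\S2.2]{BK})
$$H=\sum_j(\deg\beta_j)\,\partial_j,\qquad
-K_{\tilde X}=\sum_j({\rm ht}\,\beta_j^\vee+1)\,\partial_j ,$$
where ht denotes the height of a coroot.

Let $w_P$ be the longest element of the Weyl group of $P$, and $\rho$ the half
sum of the positive roots. Since $c\,\omega=\rho+w_P\rho$, we have
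$$c\deg\beta_j={\rm ht}\,\beta_j^\vee+{\rm ht}(w_P\beta_j^\vee).$$
The coefficient of $\alpha^\vee$ in the positive coroot $w_P\beta_j^\vee$ is
$\deg\beta_j$. So its height is at least $\deg\beta_j+1$, unless
$w_P\beta_j=\alpha$. In that case $ww_P$ would make every simple root negative,
and the cell would be open. Therefore
${\rm ht}\,\beta_j^\vee+1\le(c-1)\deg\beta_j$ for all $j$.

Each of our maps lifts uniquely to a map $\tilde f:C\to\tilde X$, which meets
the $\partial_j$ nonnegatively. The Lie algebra of $B$ generates
$\tilde f^*T_{\tilde X}$ generically. Hence
$$h^0(\tilde f^*T_{\tilde X})\le\deg\tilde f^*T_{\tilde X}+l\le(c-1)d+l ,$$
and this bounds the dimension of the family.

\medskip

In general, embed $X\subset{\bf P}(V_\omega)$ by the ample generator. Let
${\cal Q}$ be the quot scheme of invertible subsheaves of degree $-d$ in
$V_\omega\otimes\cO_C$. It is projective. A point of ${\cal Q}$ is a map of
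some degree $d'\le d$, together with a divisor of $d-d'$ base points. Let
$Y_0\subset C\times X$ be the closure of the union of the graphs of the maps in
$M_0$, so that $\dim Y_0\le y+1$.

Regard $(\overline{M}_0,Y_0)$ as a point in the product of the Chow varieties
of ${\cal Q}$ and $C\times X$. The closure of its $B$-orbit contains a
$B$-fixed pair $(M_1,Y_1)$. The components of $Y_1$ which dominate $C$ are
products of $C$ with Schubert varieties of dimension at most $y$. Evaluation
is continuous away from base points, so the graph of every map occurring in
$M_1$ lies in $Y_1$. By the case already treated,
$$\dim M_0=\dim M_1\le\max_{d'\le d}\big[(d-d')+(c-1)d'+y\big].$$
Since $c\ge2$, the lemma follows.

\bigskip

{\bf Proof of Theorem 3.1(i):} Let $\mu:T^*X\to\fg^*$ be the moment map, where
$\fg={\rm Lie}\,G$. Its image is a finite union of nilpotent orbits, each
stable under scaling. Its fibers are projective, and each embeds in $X$.

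We recall two standard facts about an orbit $O$ of dimension $2o$ in the image.
On any $G$-stable subvariety of $\mu^{-1}(O)$, the symplectic form of $T^*X$
agrees with the pull-back of the Kirillov form of $O$. Moreover the fibers over
$O$ have dimension at most $D-o$. Indeed, the fibers are isotropic because they
are projective and the symplectic form is exact. They are orthogonal to the
$G$-orbits by the definition of $\mu$. Both facts now follow by linear algebra.

Let $h\ge1$ be the generic value of $h^1(f^*T_X)$ on $M$. Over a smooth
$G$-stable dense open subset of $M$, the pairs $(f,\psi)$ with
$\psi\in H^0(K\otimes f^*T_X^*)$ form a vector bundle $Z$ of rank $h$.
Composition with $\mu$ gives an equivariant map
$$\Phi:Z\to\fg^*\otimes H^0(K).$$
For general $(f,\psi)\in Z$ and general $x\in C$, the value of
$\varphi=\Phi(f,\psi)$ at $x$ lies in one fixed orbit $O$, of dimension $2o>0$.

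A general fiber of $\Phi$ injects into $\cM_d$. The values of its members at a
general point $x$ lie in the image of $\mu^{-1}(\varphi(x))$ in $X$. By Lemma
3.3, this fiber of $\Phi$ has dimension at most $(c-1)d+D-o$.

Next we bound the dimension of $\Phi(Z)$. Let $A\subset\fg^*\otimes H^0(K)$ be
the image of $d\Phi$ at a general point of $Z$, and let
$F\subset\fg^*\otimes K$ be the subsheaf generated by $A$. For general $x$, the
values of $A$ at $x$ are tangent to $O$ at $\varphi(x)$. They fill this tangent
space because $\Phi$ is equivariant. So $F$ has rank $2o$. The Kirillov form
has weight one under scaling, so it gives a nondegenerate $K$-valued pairing on
the generic fiber of $F$.

The pairing of two elements of $A$ is a {\it holomorphic} form. To see this,
lift them to tangent vectors of $Z$ and compute the pairing with the symplectic
form of $T^*X$, which is regular everywhere. Thus we get a generic isomorphism
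$F\to K\otimes F^*$. Lemma 3.2(i), with $A'$ the image of $A$, gives
$\dim A\le(g+1)o$. Adding the two estimates and using $o\le D$, we find
$$\dim M+h=\dim Z\le(c-1)d+D+gD .$$
This says that $e(M)+h\le2gD-d$. Since $e(M)\le h$, we obtain (i).

\bigskip

{\bf Proof of Theorem 3.1(ii):} We may assume $d\ge1$. Let $P^-=LU$ be the
opposite parabolic, $\fu$ the Lie algebra of its unipotent radical $U$, and
$\fz$ the center of $\fu$. The group $U$ acts simply transitively on the
complement of a Schubert divisor $\partial$. Put $y_0=s_\alpha x_0$. The orbit
$\partial^\circ=P^-y_0$ is open in $\partial$. Let
$\pi:\partial^\circ\to Y$ be its quotient by $U$, so that $Y$ is a homogeneous
$L$-variety.

For $y\in\partial^\circ$, let $\fz_y$ be the space of those $\zeta\in\fz$ whose
vector field vanishes at $y$ and whose linearization maps $T_yX$ into
$T_y(Uy)$. This construction is $P^-$-equivariant, and $U$ acts trivially on
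$\fz$. So $\fz_y$ has constant dimension and depends only on $\pi(y)$.

\medskip

We claim that $\fz_{y_0}\ne0$. This is where $a=1$ is used. Let $\gamma$ be a
root of least height in the orbit of $\theta$ under the Weyl group of $L$. It
is long, $\deg\gamma=1$, and $\langle\eta,\gamma^\vee\rangle\le0$ for the
simple roots $\eta\ne\alpha$. Therefore $\langle\alpha,\gamma^\vee\rangle\ge1$,
and $\langle s_\alpha\omega,\gamma^\vee\rangle\le0$. So a root vector $\zeta_0$
of weight $-\gamma$ vanishes at $y_0$. It lies in $\fz$, because $\gamma$ and
$\theta$ have the same $\alpha$-coefficient.

Each weight of $T_{y_0}X/T_{y_0}(Uy_0)$ is either $\alpha$ or a negative root
of $L$. The vector $\zeta_0$ acts on this quotient and shifts weights by
$-\gamma$. It can act nontrivially only if $\eta=\gamma-\alpha$ is a positive
root of $L$. But then $(\gamma,\eta)\le0$, and $\alpha=\gamma-\eta$ would be
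longer than $\gamma$. Thus $\zeta_0\in\fz_{y_0}$, as claimed.

\medskip

By Kleiman's theorem, a general $f\in M$ meets $\partial$ transversally at $d$
points $x_1,\dots,x_d\in C$, with $y_i:=f(x_i)\in\partial^\circ$. After passing
to an \'etale cover of an open subset of $M$, we may order these points. This
gives a map
$$\Pi:M\to(C\times Y)^d,\qquad f\mapsto\big(x_i,\pi(y_i)\big)_{i}.$$
For $x\in C$ let $\kappa_x\subset H^0(K)^*$ be the line given by evaluation at
$x$. Put
$$\Sigma=\sum_i\fz_{y_i}\otimes\kappa_{x_i}\ \subset\ \fz\otimes H^0(K)^*,$$
and let $s$ be the dimension of $\Sigma$ for general $f$. We bound the fibers
and the image of $\Pi$ in terms of $s$.

Let $\cT\subset f^*T_X$ be the subsheaf of sections which are tangent to $Uy_i$
at each $x_i$. Its degree is $cd-d(1+\dim Y)$, and the kernel of $d\Pi$ lies in
$H^0(\cT)$. The action of $U$ gives a generic isomorphism
$\fu\otimes\cO_C\to\cT$, so that
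$$H^0(K\otimes\cT^*)\subset\fu^*\otimes H^0(K).$$
If $\zeta\in\fz_{y_i}$ and $z$ is a local coordinate at $x_i$, then $\zeta/z$
is a local section of $\cT$, by the definition of $\fz_{y_i}$. So
$H^0(K\otimes\cT^*)$ annihilates $\Sigma$, and $h^1(\cT)\le gD-s$. By
Riemann--Roch, the general fiber of $\Pi$ has dimension at most
$$cd-d(1+\dim Y)+D-s .$$

Since $M$ is obstructed, there is a nonzero $\psi\in H^0(K\otimes f^*T^*_X)$.
The conjugates of $\zeta_0$ span $\fg$, and $\fg$ generates $T_X$. As $M$ is
$G$-stable, it follows that for general $f$ we can choose $\psi$ so that the
form $\psi(\zeta_0)\in H^0(K)$ is nonzero. But $\psi$ annihilates $\Sigma$.
Therefore the set
$$\{(x,\pi(y))\mid \fz_y\otimes\kappa_x\subset\Sigma\}$$
is a {\it proper} closed subset of the irreducible variety $C\times Y$.

At most $s$ of the $d$ summands suffice to span $\Sigma$, and the same summands
suffice on a dense open subset of $M$. Once the corresponding coordinates of
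$\Pi(f)$ are fixed, each of the others is confined to the closed subset above.
So the image of $\Pi$ has dimension at most $d(1+\dim Y)-(d-s)$. Adding the two
estimates gives $\dim M\le cd+D-d$, which is (ii).

\bigskip

{\bf Proof of Theorem 3.1(iii):} A map $f\in\cM_d$ is a surjection
$V^*\otimes\cO_C\to F$ onto a bundle of rank $k$ and degree $d$. The bundle
$f^*T_X$ is a quotient of $V\otimes F$. So $h:=h^1(F)$ is positive for general
$f\in M$.

The sections of $K\otimes F^*$ generically generate a subbundle, which we write
as $K\otimes F''^*$. This gives an exact sequence
$$0\to F'\to F\to F''\to0 .$$
Let $r\ge1$ and $d''\ge0$ be the rank and degree of the globally generated
bundle $F''$. Then $h^1(F'')=h$ and $h^0(F'')=h+d''-r(g-1)$. By Lemma 3.2 we
have $h\le rg-d''/2$, and the Petri map
$$H^0(F'')\otimes H^0(K\otimes F''^*)\to H^0(K\otimes{\rm End}\,F'')$$
has rank at least $r(2h+d''-rg)$.

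Over a smooth dense open subset of $M$, these exact sequences form a family
with $h^0(F'')$ constant. Let ${\cal E}\subset{\rm End}\,F$ be the bundle of
endomorphisms which preserve $F'$. A tangent vector to $M$ has a
Kodaira--Spencer class in $H^1({\cal E})$. The vectors with class zero only
vary the $n$ sections of $F$. They form a space of dimension at most
$n\,h^0(F)-h^0({\cal E})$.

The map $H^1({\cal E})\to H^1({\rm End}\,F'')$ is surjective. All sections of
$F''$ deform along $M$, so the image of a Kodaira--Spencer class annihilates
the image of the Petri map. Altogether,
$$\dim M\le n\,h^0(F)-\chi({\cal E})-r(2h+d''-rg).$$
Now $v_d=n\chi(F)-\chi({\rm End}\,F)$, and
$$\chi({\rm End}\,F)-\chi({\cal E})=\chi(F'^*\otimes F'')=kd''-rd-r(k-r)(g-1).$$
Hence
$$e(M)\le(n-2r)h+(k-r)d''+r^2g-rd-r(k-r)(g-1).$$
Since $n\ge2r$, we may substitute $h\le rg-d''/2$. The result is
$$e(M)\le r(mg+k-r-d)-(m-k)d''/2,$$
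and (iii) follows because $m\ge k$.

\bigskip\bigskip

\nt {\bf 4. Schubert Calculus in Genus $g$:}
In this section $X=\Gr(k,n)$ with $2\le k\le m$. We will use the identity
$$(\ddagger)\qquad r(mg+k-r)=kmg-(k-r)(mg-r).$$
For $1\le r\le k$ it shows that the left side is at most $kmg$, with equality
only for $r=k$.

We also need to know the sets $\Gamma_b(W_\lambda)$. Two $k$-planes which lie
on a connected rational curve of degree $b$ meet in dimension at least $k-b$
\cite{Bu}. So $\Gamma_b(W_\lambda)$ is contained in the Schubert variety of the
partition obtained from $\lambda$ by deleting $b$ rows and $b$ columns. If
$\lambda$ has hook length at most $\ell$, this removes at most $b\ell$ boxes.
For $b\ge1$, it removes $b(n-1)$ boxes only if $b=1$ and $\lambda$ is full.

The smallest full partition is $\tau=(m,1^{k-1})$, with
$W_\tau=\{y\mid V_1\subset y\subset V_{n-1}\}$. A $k$-plane $x$ with
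$V_1\not\subset x\not\subset V_{n-1}$ lies on exactly one line meeting
$W_\tau$, and the point of intersection is
$$y(x)=(x\cap V_{n-1})+V_1 .$$
In particular $\Gamma_1(W_\tau)=X$. If $\lambda$ is full, then
$y(x)\in W_\lambda$ if and only if $x\in W_{\bar\lambda}$.

\bigskip

{\bf Proof of the Hook Theorem:} Put $u=n-\ell$. Assume first that
$d\ge mg+k-1$ and $ud>kmg$. By Theorem 3.1(iii), every component of $\cM_d$ has
excess zero, and none is obstructed if $d\ge mg+k$. By the Moving Lemma it
remains to exclude trees.

Suppose that a solution has trees of total degree $b>0$. The Moving Lemma gives
a component of $\cM_{d-b}$ of excess at least $ub$. So for some $1\le r\le k$,
$$ub\le r(mg+k-r)-r(d-b).$$
If $r\ge u$, this and $(\ddagger)$ give $ud\le kmg$. If $r<u$, it gives
$0<(u-r)b\le r(mg+k-r-d)$, so that $d\le mg+k-2$. Both conclusions contradict
our assumption.

\medskip

Conversely, suppose that $ud\le kmg$. Impose $km$ divisor conditions, and $d$
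copies of a partition $\lambda\subset\tau$ with $\ell$ boxes. Map $C$ to a
common point of the divisors, and attach a line reaching each copy of
$W_\lambda$. The total codimension is $km+d\ell\ge v_d$. After removing boxes
if necessary, we get a problem which is not enumerative.

Suppose finally that $ud>kmg$ and $d\le mg+k-2$. Since $km\ge n-1\ge u$, we
have $d\ge g+1$. We will show that $\dim\cM_d>v_d$. Take $r=1$ if
$d\ge g+k-1$, and $r=k-1$ otherwise. In both cases
$$2\le k-r+1\le d-g+1\quad\mbox{and}\quad d<mg+k-r .$$
A general line bundle of degree $d$ is then generated by $k-r+1$ independent
sections. The kernel $S'$ of the evaluation map has rank $k-r$, degree $-d$ and
no nonzero sections. It is a subbundle of a trivial bundle of rank $n-r$.

So the following family is nonempty. Take all pairs consisting of an $r$-plane
$A\subset V$ and a subbundle $S'\subset(V/A)\otimes\cO_C$ of rank $k-r$ and
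degree $-d$ with $H^0(S')=0$. The preimage $S\subset V\otimes\cO_C$ of $S'$ is
a point of $\cM_d$. It determines the pair, because $A=H^0(S)$. By deformation
theory the family has dimension at least
$$r(n-r)+(n-r)d-(k-r)m(g-1)=v_d+r(mg+k-r-d)>v_d .$$

On an irreducible family of maps of positive dimension, evaluation at a general
point of $C$ is nonconstant. A general Schubert divisor therefore cuts out a
nonempty subfamily of codimension one. Hence $v_d$ divisor conditions at
general points have infinitely many solutions. This completes the proof.

\bigskip

{\bf Proof of the Correction Formula:} Here $d=kmg\ge mg+k$. By Theorem
3.1(iii) and the Moving Lemma, the solutions without trees are finite in number
and of multiplicity one.

Suppose that a solution has trees of total degree $b>0$. Then $\cM_{d-b}$ has a
component of excess at least $b$. By Theorem 3.1(iii) and $(\ddagger)$,
$$(k-r)(mg-r)+(r-1)(d-b)\le0$$
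for some $1\le r\le k$. This forces $r=k$ and $b=d$. So $C$ is mapped to a
point $x$.

The point $x$ lies in all the sets $\Gamma_{b_i}(W_{\lambda^i})$, so their
codimensions add up to at most $km$. Thus at least $v_d-km=d(n-1)$ boxes are
removed from the $\lambda^i$. It follows that the trees are $d$ lines, attached
at points $p_i$ for which $\lambda^i$ is full. Let $I$ be the set of these
indices. The possible points $x$ are those of the transverse intersection
$$\bigcap_{i\in I}W_{\bar\lambda^i}\ \cap\ \bigcap_{i\notin I}W_{\lambda^i}.$$
They lie in the open Schubert cells, so each of them determines the lines
uniquely. Hence the solutions with trees are finite in number, and the sum in
the formula counts them.

We claim that each of them is a reduced point of the scheme of solutions. It
then contributes $1$ to the virtual number, and the formula follows.

\medskip

{\bf Proof of the claim:} For $i\in I$, let
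$t_i\in T_xX={\rm Hom}(x,V/x)$ be a tangent vector to the line attached at
$p_i$. It has rank one. Its kernel is $x\cap V_{n-1}$ and its image is spanned
by $V_1$, where these spaces belong to the $i$-th flag.

The variety of tuples consisting of $x$ and $N$ flags in the required relative
positions is irreducible. It has the same dimension as the space of $N$ flags,
so for general flags our solution is a general point of it. When $x$ is fixed,
each flag may be moved independently by the stabilizer of $x$. Thus the $t_i$
are general tensors of rank one. The lines $t\otimes\kappa_p$, with $t$ of rank
one and $p\in C$, form an irreducible family which spans
$T_xX\otimes H^0(K)^*$. This space has dimension $kmg=d$, and the $p_i$ are
general. So the $d$ lines $t_i\otimes\kappa_{p_i}$ are linearly independent.

Embed the domain of the solution in $C\times X$ as a graph. The restriction of
its normal bundle to the component $C$ is the sheaf of $T_xX$-valued functions
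with at most a simple pole at each $p_i$, $i\in I$, in the direction $t_i$. A
first-order deformation smooths the node at $p_i$ exactly when the
corresponding section has a pole there \cite[\S2]{GHS}. By the residue theorem,
the polar parts of a global section give a linear relation among the
$t_i\otimes\kappa_{p_i}$. So there are no poles, and no node is smoothed.

Every tangent vector to the scheme of solutions is therefore tangent to the
smooth variety of constant maps with a marked line attached at each $p_i$,
$i\in I$. By Kleiman's theorem this variety meets the Schubert conditions
transversally. The tangent vector is thus zero, which proves the claim.

\bigskip

{\bf Proof of Giambelli and Pieri in Genus $g$:} By the Main Theorem,
$\langle\ \cdot\ \rangle_d=GW_d$ for all $d>kmg$. By $(*)$, both formulas then
follow from Bertram's identities in the quantum cohomology ring.

To see that the bounds are optimal, take general points and $d=kmg$. Consider
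the problem consisting of $d$ copies of $W_\tau$ and one point condition. All
$d+1$ partitions are full. If $I$ omits the point condition, the integral in
the Correction Formula is that of a point. Otherwise it is
$\int_X\sigma_\tau\,\sigma_{((m-1)^{k-1})}=1$. Hence
$$\langle W_\tau,\dots,W_\tau,{\rm pt}\rangle_d
=GW_d(W_\tau,\dots,W_\tau,{\rm pt})-(kmg+1).$$
On the other hand, special Schubert varieties have hook length at most $m$. By
the Hook Theorem, every problem of degree $kmg$ involving only these is counted
by $GW_d$. If Giambelli's formula held in degree $kmg$, then applying it to
each condition in turn would contradict the displayed equality.

Finally, add the conditions $W_1$ and $W_\tau$ to the problem above. This
raises the degree to $kmg+1$. The quantum term of $\sigma_1*\sigma_\tau$ is
$q$. So the two sides of Pieri's formula differ by $kmg+1$.

\bigskip\bigskip

\nt {\bf 5. The Formula of Vafa and Intriligator:}
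On a Grassmannian, the virtual number $(*)$ is a sum over roots of unity. For
special Schubert classes this is proved in \cite{ST} and \cite{MO}, and quantum
Giambelli extends it to all classes, as in \cite{Be1}. We can now say when this
sum counts maps.

\medskip

\nt {\bf Corollary (of the Hook Theorem):} Let $2\le k\le m$, and let
$p_1,\dots,p_N$ be distinct points on any curve of genus $g\ge1$. Let
$\lambda^1,\dots,\lambda^N$ have hook length at most $\ell\le n-1$ and total
size $nd-km(g-1)$. If $d\ge mg+k$ and $(n-\ell)d>kmg$, then
$$\langle W_{\lambda^1},\dots,W_{\lambda^N}\rangle_d
=\sum_{\{z_1,\dots,z_k\}}s_{\lambda^1}(z)\cdots s_{\lambda^N}(z)
\left(\frac{n^k\prod_jz_j^{\,n-1}}{\prod_{i\ne j}(z_i-z_j)}\right)^{g-1}.$$
Here $s_\lambda$ is the Schur polynomial, and the sum runs over the sets of $k$
distinct roots of $z^n=(-1)^{k-1}$.

\medskip

In particular the formula counts maps for special Schubert conditions as soon
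as $d\ge mg+k$, and for arbitrary Schubert conditions as soon as $d>kmg$.

\medskip

For example, take $\Gr(2,4)$ with $g=1$ and $d=4$. Impose one point condition
and four conditions $W_{(2,1)}$ at general points of $C$. The sum above equals
$16$. By the computation at the end of \S4, the number of maps is $16-5=11$.

\end{document}
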